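\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}[lemma]

\def\Real{\mathbb{R}}
\def\e{\varepsilon}
\def\abs#1{\lvert #1\rvert}
\def\set#1{\{#1\}}
\def\floor#1{\lfloor #1\rfloor}
\def\ceil#1{\lceil #1\rceil}
\def\FF{\mathcal{F}}

\title{Some Point Has Few Delaunay Neighbors\\[0.5ex]
\large Tight Spread Bounds in Three and Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dividing the diameter of a finite point set by its closest-pair distance
gives its \emph{spread} $\Delta$.  Erickson proved that Delaunay
triangulations in $\Real^3$ have complexity $O(\Delta^3)$.  We improve
this bound to $O(\min\set{n^2, n\Delta, \Delta^3})$ for sets of $n$
points, which is optimal over the entire range of $n$ and $\Delta$, as he
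conjectured.  More generally, for every fixed $d\ge 3$, the maximum number
of Delaunay edges in $\Real^d$ is
$\Theta(\min\set{n^2, n\Delta^{d-2}, \Delta^{2d-3}})$.  In $\Real^4$,
this is also the maximum total complexity.  We also construct dense point
sets in $\Real^d$ with $\Omega(\Delta^{\floor{d^2/4}+1})$ Delaunay
simplices.  Hence Erickson's conjectured $O(\Delta^d)$ bound is false in
every dimension $d\ge 4$.
\end{abstract}

\section{Introduction}

The Delaunay triangulation of $n$ points in $\Real^d$ can have
$\Theta(n^{\ceil{d/2}})$ simplices, but the standard examples are very
special: their points are crowded along one or a few curves.  A natural way
to measure such crowding is the \emph{spread} $\Delta$, the diameter of the
set divided by the distance between its closest pair.  A volume argument
gives $\Delta=\Omega(n^{1/d})$, and sets with $\Delta=O(n^{1/d})$ are called
\emph{dense}.

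For point sets in $\Real^3$, Erickson proved a worst-case lower bound of
$\Omega(\min\set{n^2,n\Delta,\Delta^3})$ on the complexity of the Delaunay
triangulation~\cite{nice}, and later an upper bound of
$O(\Delta^3)$~\cite{dense}.  These results leave a polynomial gap when
$\Delta$ is between $\sqrt n$ and $n$.  At $\Delta=n^{2/3}$, for example,
the lower bound is $n^{5/3}$ and the upper bound is the trivial $n^2$.
Erickson conjectured that his lower bound is always tight~\cite{nice}, and
that the complexity in $\Real^d$ is $O(\Delta^d)$~\cite{dense}.  We prove the
first conjecture and disprove the second.

In Section~\ref{S:upper}, we show that for every $d\ge3$, the number of
Delaunay edges is
\begin{equation}
	O\bigl(\min\set{n^2,\ n\Delta^{d-2},\ \Delta^{2d-3}}\bigr).
\label{eq:main}
\end{equation}
For $d=3$ this is the conjectured bound.  The argument is short and
self-contained, so it also gives the simpler proof of the $O(\Delta^3)$
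theorem requested in~\cite{dense}.

In Section~\ref{S:imps}, we deduce that \eqref{eq:main} bounds the total
complexity in dimensions three and four, and that the complexity in any
dimension is $O(\Delta^{(d-2)\ceil{d/2}+1})$.  We also extend the edge bound
to sets that contain small clusters.

In Section~\ref{S:lower}, we show that \eqref{eq:main} is tight in every
dimension $d\ge 3$, for all $n$ and all $\Delta\ge 14\sqrt d\,n^{1/d}$.  Thus
the worst-case complexity is
\[
	\Theta(\min\set{n^2,n\Delta,\Delta^3}) \text{ in } \Real^3
	\qquad\text{and}\qquad
	\Theta(\min\set{n^2,n\Delta^2,\Delta^5}) \text{ in } \Real^4.
\]
In particular, a dense set in $\Real^4$ can have $\Theta(n^{5/4})$ Delaunay
simplices.  Iterating the construction gives dense sets in $\Real^d$ with
$\Omega(\Delta^{\floor{d^2/4}+1})$ Delaunay simplices.  The correct exponent
of $\Delta$ is therefore quadratic in $d$.  For $d\ge5$, we determine the
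exact exponent for edges, but not for the total complexity.

\medskip
The dimension $d\ge 3$ is fixed throughout, and hidden constants depend only
on the dimension.  A set is \emph{$\delta$-separated} if its pairwise
distances are all at least $\delta$.  A \emph{certificate} for a subset
$\sigma$ of a finite set $S$ is a function
\[
	f(x)=a\abs{x}^2+b\cdot x+c, \qquad a>0,
\]
that is zero on $\sigma$ and positive on $S\setminus\sigma$.  Geometrically,
it describes a closed ball that has $\sigma$ on its boundary and contains no
other point of $S$.  We call a pair of points with a certificate a
\emph{Delaunay edge} of $S$.  When we speak of the Delaunay
\emph{triangulation}, we assume that $S$ has at least $d+1$ points and is in
general position, with no $d+1$ points on a hyperplane and no $d+2$ on a
sphere.  Its simplices are then exactly the nonempty subsets with
certificates, and its \emph{complexity} is their number.  Our upper bounds
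also cover degenerate inputs whose ties are broken by an infinitesimal
perturbation.

\section{Previous and related results}
\label{S:related}

\subsection{Points with Bounded Spread}

The closest earlier work is Erickson's pair of papers~\cite{nice,dense}.  In
the first, he conjectured that for two well-separated clusters in $\Real^3$,
some point has only $O(\Delta)$ Delaunay neighbors in the opposite cluster.
Following a suggestion of Ramos, he showed that this would imply an
$O(n\Delta)$ bound, by repeatedly deleting such a point and summing over a
well-separated pair decomposition~\cite{ck}.  We follow that plan, and our
main contribution to it is a proof of the missing degree bound.

The $O(\Delta^3)$ proof in~\cite{dense} takes a different route, through
depth orders, a surface-area estimate, and a family of M\"obius
transformations.  It ends by charging edges to the volume of empty balls.
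We reuse this last step.  Our single inversion is also inspired by that
paper's use of conformal maps to control large empty spheres.

For higher dimensions, the final section of \cite{dense} anticipates an
$O(\Delta^d)$ bound on the number of edges, and it mentions an
$O(\Delta^{d+1})$ bound without proof.  Theorem~\ref{Th:lowedges} shows that
the former fails for $d\ge4$ and the latter for $d\ge5$.  This does not
conflict with the three-dimensional $O(\Delta^4)$ argument in~\cite{nice}.
That argument multiplies the number of points with a long edge by the maximum
degree.  In $\Real^d$, both factors can have order $\Delta^{d-1}$, and their
product is $\Delta^{d+1}$ only when $d=3$.

\subsection{Other Restrictions on the Input}

Linear bounds are known in every fixed dimension for uniformly random points
in a ball, in expectation~\cite{dwyer}, and for well-spaced
points~\cite{talmor}.  For good samples of a fixed surface in $\Real^3$,
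Attali and Boissonnat~\cite{ab} proved a linear bound in the polyhedral case,
and Attali, Boissonnat, and Lieutier~\cite{abl} proved an $O(n\log n)$ bound
in the generic smooth case.  Amenta, Attali, and Devillers~\cite{aad} gave
tight bounds for nearly uniform samples of a fixed polyhedron in $\Real^d$.
All of these models require the points to cover some shape evenly, which a
bound on the spread does not.

Three of our ingredients have familiar relatives.  Lemma~\ref{L:surround} is a
discrete form of the cone criterion for Lipschitz graphs in geometric measure
theory~\cite[Chapter~15]{mattila}.  Looking at a smallest object to find a
vertex of low degree is a standard tactic for fat and low-density
scenes~\cite{bksv}.  Rapidly changing coordinates, which drive our lower
bound, also appear in the stretched grids of Bukh, Matou\v{s}ek, and
Nivasch~\cite{bmn}.

\section{Few Delaunay Edges}
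\label{S:upper}

This section is devoted to the following upper bound.

\begin{theorem}
\label{Th:edges}
Any set of $n$ points in $\Real^d$ with spread at most $\Delta$ has
$O(\min\set{n^2,n\Delta^{d-2},\Delta^{2d-3}})$ Delaunay edges.
\end{theorem}

The proof has four steps.
\begin{itemize}
\item
In Section~\ref{SS:surround}, we observe that a separated set with many more
points than a hypersurface can hold must contain a point that is
\emph{surrounded}: it sees other points in roughly every direction.

\item
In Section~\ref{SS:mono}, we study bipartite graphs whose edges carry
approximately monotone vector labels.  We consider the vertex whose labels
have the smallest diameter.  If it had many neighbors, one of them would be
surrounded, and the labels at that neighbor would have even smaller diameter.

\item
In Section~\ref{SS:cross}, we show that the Delaunay edges between a small
ball and a surrounding shell form a constant number of such graphs.  The label
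of an edge is the linear part of its certificate.

\item
In Section~\ref{SS:sum}, we add up the resulting bounds over all locations and
scales.
\end{itemize}

\subsection{Large Sets Have Surrounded Points}
\label{SS:surround}

A point $u$ of a finite set $X\subset\Real^k$ is \emph{surrounded} in $X$ if
for every unit vector $v$, there is a point $u'\in X\setminus\set{u}$ with
$(u'-u)\cdot v\ge\frac12\abs{u'-u}$.

\begin{lemma}
\label{L:surround}
Let $0<\delta\le1$, and let $X$ be a $\delta$-separated subset of the unit
ball in $\Real^k$.  If no point is surrounded in $X$, then
$\abs{X}=O(\delta^{1-k})$.
\end{lemma}

\begin{proof}
Fix a set $W$ of $O(1)$ unit vectors such that every unit vector is within
distance $1/4$ of some member of $W$.  Each point $u\in X$ has a unit vector
$v$ for which the definition fails.  Rounding $v$ to $W$, we obtain a vector
$w(u)\in W$ such that
\[
	(u'-u)\cdot w(u)<\tfrac34\abs{u'-u}
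	\qquad\text{for all } u'\in X\setminus\set{u}.
\]
If $w(u)=w(u')=w$ for distinct points $u$ and $u'$, this inequality holds in
both orders, so $\abs{(u'-u)\cdot w}<\frac34\abs{u'-u}$.  The projections of
$u$ and $u'$ to the hyperplane $w^\perp$ are then at distance at least
$\sqrt7\,\delta/4>\delta/2$.  By packing in the unit ball of $w^\perp$, only
$O(\delta^{1-k})$ points are assigned to each $w\in W$.
\end{proof}

\subsection{Monotone Graphs Have Low-Degree Vertices}
\label{SS:mono}

Let $G$ be a finite simple bipartite graph, each of whose two sides is a
$\delta$-separated subset of the unit ball in $\Real^k$, where $0<\delta\le 1$.
(A point that occurs on both sides counts as two vertices.)  We call $G$
\emph{monotone} if its edges $e$ can be given \emph{distinct} labels
$\beta_e\in\Real^k$ such that
\begin{equation}
	(\beta_e-\beta_{e'})\cdot(u'-u)
	\ \ge\ -\tfrac14\,\abs{\beta_e-\beta_{e'}}\,\abs{u'-u}
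\label{eq:mono}
\end{equation}
whenever $u$ is an endpoint of $e$, $u'$ is an endpoint of $e'$, and $u$ and
$u'$ lie on the same side.

\begin{lemma}
\label{L:mono}
A monotone graph with $N$ vertices has $O(N\delta^{1-k})$ edges.
\end{lemma}

\begin{proof}
Subgraphs of monotone graphs are monotone.  It therefore suffices to find a
non-isolated vertex of degree $O(\delta^{1-k})$ in any monotone graph with at
least one edge; we can then delete that vertex and repeat.

For each non-isolated vertex $u$, let $D(u)$ be the diameter of the set of
labels of the edges at $u$.  Choose $v$ to minimize $D(v)$.  If $D(v)=0$, then
$v$ has degree $1$, because labels are distinct.  Otherwise, put $s=D(v)/20>0$.
The labels at $v$ lie in a ball of radius $20s$, so we can partition the edges
at $v$ into $O(1)$ groups, each with labels of diameter at most $s$.  Let $X$
be the set of other endpoints of the edges in one group.  By
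Lemma~\ref{L:surround}, it is enough to show that no point is surrounded
in~$X$.

Suppose that $u$ is surrounded in $X$.  Let $e$ be any edge at $u$ other than
$vu$, and put $t=\abs{\beta_{vu}-\beta_e}>0$.  Since $u$ is surrounded, some
$u'\in X\setminus\set{u}$ satisfies
\[
	(\beta_{vu}-\beta_e)\cdot(u'-u)\ \ge\ \tfrac{t}{2}\abs{u'-u}.
\]
Because $\abs{\beta_{vu'}-\beta_{vu}}\le s$, we have both
\[
	(\beta_e-\beta_{vu'})\cdot(u'-u)\le\bigl(s-\tfrac t2\bigr)\abs{u'-u}
	\qquad\text{and}\qquad
	\abs{\beta_e-\beta_{vu'}}\le t+s.
\]
Inequality \eqref{eq:mono} for the edges $e$ and $vu'$ now gives
$s-t/2\ge-(t+s)/4$, that is, $t\le5s$.  So every label at $u$ is within
distance $5s$ of $\beta_{vu}$.  Hence $D(u)\le 10s<D(v)$, contradicting the
choice of $v$.
\end{proof}

\subsection{Crossing Edges Form Monotone Graphs}
\label{SS:cross}

Let $S\subset\Real^d$ be finite, and let $r\ge1$.  Two $1$-separated subsets
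$P,Q\subseteq S$ form an \emph{$r$-pair} if there is a point $o\in\Real^d$ such
that
\[
	\abs{p-o}\le r/200 \quad\text{for all } p\in P,
	\qquad
	r/2\le\abs{q-o}\le3r \quad\text{for all } q\in Q.
\]
As in \cite{nice,dense}, a \emph{crossing edge} is a Delaunay edge of $S$ that
joins $P$ to $Q$.

\begin{lemma}
\label{L:cross}
Any $r$-pair $(P,Q)$ has
$O\bigl(r^{d-2}\min\set{\abs{P}+\abs{Q},\ r^{d-1}}\bigr)$ crossing edges.
\end{lemma}

\begin{proof}
Move $o$ to the origin and scale by $20/r$.  Put $\e=1/10$, and let $B$ be the
closed ball of radius $\e$ about the origin.  Now $P\subset B$, and
$10\le\abs q\le60$ for all $q\in Q$.  We invert the points of $Q$, but not
those of $P$.  Write $q^*=q/\abs{q}^2$ and $Q^*=\set{q^*\mid q\in Q}$.  Then
$Q^*\subset B$, and the identity
$\abs{q^*-q'^*}=\abs{q-q'}/(\abs{q}\abs{q'})$ shows that $Q^*$ is
$\frac1{180r}$-separated.  So is $P$.

For any function $h(x)=a\abs x^2+b\cdot x+c$, define
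\[
	h^*(y)=c\abs y^2+b\cdot y+a,
	\qquad\text{so that}\qquad
	h^*(q^*)=h(q)/\abs q^2.
\]
The functions $h$ and $h^*$ have the same linear coefficient $b$.  This lets us
treat $P$ and $Q^*$ symmetrically.

\begin{claim}
\label{c:linear}
Let $f$ and $f'$ be certificates of crossing edges $pq$ and $p'q'$, where
$p,p'\in P$ and $q,q'\in Q$.  Let $\lambda\ge0$, and let $b$ be the linear
coefficient of $h=f-\lambda f'$.  Then $b=0$ only if $h$ is identically zero,
and
\begin{equation}
	b\cdot(x'-x)\ \ge\ -\tfrac1{25}\abs{b}\,\abs{x'-x}
\label{eq:linear}
\end{equation}
both for $(x,x')=(p,p')$ and for $(x,x')=(q^*,q'^*)$.
\end{claim}

To prove the claim, write $h(x)=a\abs x^2+b\cdot x+c$.  Certificates vanish on
their own edges and are nonnegative on $S$, so
\[
	h(p)\le0\le h(p')
	\qquad\text{and}\qquad
	h^*(q^*)\le0\le h^*(q'^*).
\]
Thus $h$ and $h^*$ each have a zero in $B$, which implies that
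$\abs c\le\e\abs b+\e^2\abs a$ and $\abs a\le\e\abs b+\e^2\abs c$.  It follows
that $\max\set{\abs a,\abs c}\le 2\e\abs b$, which proves the first assertion.
Moreover,
\[
	0\le h(p')-h(p)
	= \bigl(b+a(p+p')\bigr)\cdot(p'-p)
	\le b\cdot(p'-p)+4\e^2\abs b\,\abs{p'-p}.
\]
The same computation applies to $h^*$, with $c$ in place of $a$.  Since
$4\e^2=1/25$, the claim follows.

\medskip
Now fix a certificate for each crossing edge.  Its linear coefficient is
nonzero, by the claim with $\lambda=0$.  Partition the crossing edges into
$O(1)$ classes, so that in each class these coefficients all make an angle of
at most $\arctan(1/10)$ with a common unit vector.  Consider one class, and
rotate space so that this vector is the $d$th coordinate vector.  After
multiplying by a positive number, the certificate of each edge $e$ in the class
has linear coefficient
\[
	(\beta_e,1),\qquad\text{where } \beta_e\in\Real^{d-1}
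	\text{ and } \abs{\beta_e}\le1/10.
\]
Write points of $\Real^d$ as $x=(\bar x,x_d)$ with $\bar x\in\Real^{d-1}$.

Let $e$ and $e'$ be edges in the class.  Let $x$ and $x'$ be either their
endpoints in $P$ or their inverted endpoints in $Q^*$.  Inequality
\eqref{eq:linear} with $\lambda=0$ gives
\[
	x'_d-x_d\ \ge\ -\bigl(\tfrac1{10}+\tfrac2{25}\bigr)\abs{x'-x}
	\ \ge\ -\tfrac15\abs{x'-x}.
\]
Exchanging $e$ and $e'$, we conclude that
$\abs{x'_d-x_d}\le\frac15\abs{x'-x}$, and therefore
\begin{equation}
	\abs{\bar x'-\bar x}\ \ge\ \tfrac12\abs{x'-x}.
\label{eq:graph}
\end{equation}
Next, \eqref{eq:linear} with $\lambda=1$ and \eqref{eq:graph} together give
\[
	(\beta_e-\beta_{e'})\cdot(\bar x'-\bar x)
	\ \ge\ -\tfrac2{25}\abs{\beta_e-\beta_{e'}}\,\abs{\bar x'-\bar x}.
\]
Finally, if $\beta_e=\beta_{e'}$, then the two certificates are equal by the
claim.  They then have the same zeros in $S$, so $e=e'$.

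We have shown that the edges of the class, with their endpoints in $P$ and
$Q^*$ projected to $\Real^{d-1}$, form a monotone graph with $k=d-1$ and
$\delta=1/(360r)$.  This graph has at most $\abs P+\abs Q$ vertices.  It also
has $O(r^{d-1})$ vertices, because each side is a $\delta$-separated subset of
the unit ball in $\Real^{d-1}$.  Lemma~\ref{L:mono} now gives the stated bound.
\end{proof}

\subsection{Summing Over Scales}
\label{SS:sum}

This last step adapts the corresponding arguments in \cite{nice,dense}.  Scale
$S$ so that it is $1$-separated and has diameter at most $\Delta$.  The
\emph{scale} of an edge is the power of two $r$ such that its length lies in
$[r,2r)$; thus $1\le r\le\Delta$.

For each scale $r$, partition $\Real^d$ into a grid of cubes of diameter
$r/200$.  For a cube $C$ with center $o$, define
\[
	P_C=S\cap C,
	\qquad
	Q_C=\set{q\in S\mid r/2\le\abs{q-o}\le3r}.
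\]
These sets form an $r$-pair.  Every Delaunay edge of scale $r$ with an endpoint
in $C$ is a crossing edge of this pair.  At each scale, a point belongs to one
set $P_C$ and to $O(1)$ sets $Q_C$.  By Lemma~\ref{L:cross}, there are
$O(nr^{d-2})$ Delaunay edges of scale $r$.  Since $d\ge3$, the sum over all
scales is a geometric series, with total $O(n\Delta^{d-2})$.

For the bound that is independent of $n$, call a cube $C$ of scale $r$
\emph{relevant} if it contains an endpoint $p$ of some Delaunay edge of scale
$r$.  The empty ball of that edge has radius at least $r/2$, so it contains a
ball of radius exactly $r/2$ with $p$ on its boundary.  Let $W_C$ be the ball of
radius $r/4$ concentric with the latter.  Every point $x\in W_C$ satisfies
\[
	r/4\ \le\ \operatorname{dist}(x,S)\ \le\ \abs{x-p}\ \le\ 3r/4.
\]
Consequently, a given point $x$ lies in balls $W_C$ of at most two different
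scales, and in $O(1)$ balls of each scale.  All the balls $W_C$ lie in one ball
of radius $2\Delta$.  Writing $r_C$ for the scale of $C$ and comparing volumes,
we obtain $\sum_C r_C^d=O(\Delta^d)$, where the sum is over all relevant cubes.
By Lemma~\ref{L:cross}, the number of Delaunay edges is at most a constant times
\[
	\sum_C r_C^{2d-3}
	\ \le\ \Delta^{d-3}\sum_C r_C^d
	\ =\ O(\Delta^{2d-3}).
\]
The bound $O(n^2)$ is trivial, so Theorem~\ref{Th:edges} is proved.

\section{Extensions and Implications}
\label{S:imps}

\subsection{From Edges to Simplices}

Passing to a subset neither increases the spread nor invalidates a certificate.
Theorem~\ref{Th:edges} therefore bounds the average degree of every induced
subgraph of the Delaunay graph.  Repeatedly removing a vertex of minimum degree
gives the following.

\begin{corollary}
\label{C:order}
The points of any set in $\Real^d$ with spread at most $\Delta$ can be ordered
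so that each point has $O(\Delta^{d-2})$ Delaunay neighbors later in the order.
\end{corollary}

\begin{theorem}
\label{Th:complexity}
The Delaunay triangulation of $n$ points with spread at most $\Delta$ has
complexity
\begin{itemize}
\item $O(\min\set{n^2,n\Delta,\Delta^3})$ in $\Real^3$,
\item $O(\min\set{n^2,n\Delta^2,\Delta^5})$ in $\Real^4$, and
\item $O(\Delta^{(d-2)\ceil{d/2}+1})$ in $\Real^d$, for every $d\ge3$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $m=\ceil{d/2}$, and let $E$ be the number of Delaunay edges.  Lift the
points stereographically to the unit sphere in $\Real^{d+1}$, add the pole of the
projection, and take the convex hull.  The result is a simplicial
$(d+1)$-polytope, whose nonempty faces that avoid the pole correspond exactly to
the Delaunay simplices~\cite{brown}.  By the Dehn--Sommerville
equations~\cite[Section~8.3]{ziegler}, the total number of faces of a simplicial
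$(d+1)$-polytope is at most a constant times the number of its faces with at most
$\floor{(d+1)/2}=m$ vertices.  After removing the pole if it is present, each
such face is a clique in the Delaunay graph.

Order the points as in Corollary~\ref{C:order}, so that each has at most
$K=O(\Delta^{d-2})$ later neighbors.  A clique with $j\ge2$ vertices is specified
by the edge between its first two vertices, together with $j-2$ further later
neighbors of its first vertex.  So there are at most $EK^{j-2}$ such cliques.
Since $n\le 2E$, the complexity is $O(EK^{m-2})$.  For $d=3$ and $d=4$, this is
$O(E)$.  In general, it is $O(\Delta^{2d-3+(d-2)(m-2)})=O(\Delta^{(d-2)m+1})$.
\end{proof}

The algorithm of Chan, Snoeyink, and Yap~\cite{csy} computes a three-dimensional
Delaunay triangulation of complexity $T$ in $O((n+T)\log^2T)$ time.  Its running
time is therefore $O(\min\set{n^2,n\Delta,\Delta^3}\log^2n)$.

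Erickson~\cite{dense} asked how small the spread of $n$ points in $\Real^3$ can
be if every two of them are Delaunay neighbors.  Evenly spaced points on one turn
of a helix achieve $O(n)$~\cite{nice,dense}, and Theorem~\ref{Th:edges} shows
that this order is optimal.

\begin{corollary}
If all pairs in a set of $n$ points in $\Real^3$ are Delaunay edges, then the set
has spread $\Omega(n)$.
\end{corollary}

\subsection{Allowing Small Clusters}

The \emph{order-$k$ spread} $\Delta_k$ of a set, for $2\le k\le n$, is its
diameter divided by the smallest radius of a ball containing $k$ of its
points~\cite{dense}.  The next result sharpens the three-dimensional bound
$O(k^2\Delta_k^3)$ from \cite{dense}.

\begin{theorem}
Any set of $n$ points in $\Real^d$ with order-$k$ spread $\Delta_k$ has
$O(\min\set{kn\Delta_k^{d-2},\ k^2\Delta_k^{2d-3}})$ Delaunay edges.
\end{theorem}

\begin{proof}
Scale so that the smallest ball containing $k$ points has radius $1$.  The
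diameter is then $\Delta_k\ge1$.  Each point is at distance less than $1$ from
fewer than $k$ others, so greedy coloring partitions the set into at most $k$
subsets that are $1$-separated.  In particular, $n=O(k\Delta_k^d)$.  There are at
most $kn$ edges of length less than $1$, which is within both bounds.

For the longer edges, follow Section~\ref{SS:sum}, but split $P_C$ and $Q_C$ by
color and apply Lemma~\ref{L:cross} to each of the at most $k^2$ resulting
$r$-pairs.  The number of Delaunay edges from $P_C$ to $Q_C$ is then both
$O(k(\abs{P_C}+\abs{Q_C})r^{d-2})$ and $O(k^2r^{2d-3})$.  The two summations do
not use separation, so they go through unchanged.
\end{proof}

\section{Dense Sets with Many Delaunay Simplices}
\label{S:lower}

Our lower bounds exploit the fact that the spread does not notice tiny
displacements.  We start with a point set in $\Real^k$ and add two new
coordinates, in which we move some of the points very slightly along a parabola.
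This makes each moved point adjacent to every simplex in a given family.  We then
place many copies of the result around a cylinder.

Fix a positive integer $L$, and let $G_k$ be the grid $\set{1,\dots,L}^k$.  A
\emph{scaffold} in $\Real^k$ is a pair $(A,\FF)$ with the following properties.
\begin{itemize}
\item
$A$ is a finite set disjoint from $G_k$, and $A\cup G_k$ is a $1$-separated
subset of $[-3L,3L]^k$.
\item
$\FF$ is a family of nonempty, affinely independent subsets of $A$, each of which
has a certificate in $A\cup G_k$.
\end{itemize}
For example, any subset $A$ of the reflected grid $-G_k$, together with the family
of its singletons, is a scaffold.  Indeed, any ball of radius $1/4$ with a given
point of $A$ on its boundary provides a certificate for that point.

\begin{lemma}
\label{L:lift}
Let $(A,\FF)$ be a scaffold in $\Real^k$, and let $1\le N\le L^k$ and
$1\le M\le L$ be integers.  Then there is a scaffold $(A',\FF')$ in $\Real^{k+2}$
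with
\[
	\abs{A'}=M(\abs A+N)
	\qquad\text{and}\qquad
	\abs{\FF'}=MN\abs\FF.
\]
Each member of $\FF'$ consists of a copy of a member of $\FF$ and one more point.
\end{lemma}

\begin{proof}
Write $\Real^{k+2}=\Real^k\times\Real^2$.  Choose distinct points
$b_1,\dots,b_N\in G_k$.  Let $z_1,\dots,z_M$ be evenly spaced points on the circle
of radius $3L$ about the origin of $\Real^2$; their pairwise distances are greater
than $2$.  For each $j$, choose orthonormal coordinates $(y_1,y_2)$ on $\Real^2$
with origin $z_j$, so that the positive $y_2$-axis points toward the center of the
circle.  Every point of the closed disk other than $z_j$ then has $y_2>0$.

Let $0<\tau\le1/2$ be a small parameter, and put $t_i=\tau^i$.  Let $z_{ji}$ be the
point with coordinates $(t_i,t_i^2)$ in the $j$th coordinate system.  The $j$th
\emph{layer} is the set
\[
	(A\times\set{z_j})\ \cup\ \set{(b_i,z_{ji})\mid 1\le i\le N}.
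\]
Let $A'$ be the union of the $M$ layers, and let $\FF'$ consist of the sets
\[
	(\sigma\times\set{z_j})\cup\set{(b_i,z_{ji})}
	\qquad (\sigma\in\FF,\ 1\le i\le N,\ 1\le j\le M).
\]
These sets are distinct.  They are affinely independent, because $z_{ji}\ne z_j$.

For small $\tau$, each point $z_{ji}$ lies inside the disk and within distance
$1/2$ of $z_j$.  In particular, $A'\subset[-3L,3L]^{k+2}$.  Two points of the same
layer are at distance at least $1$ in the first factor, and points of different
layers are at distance at least $1$ in the second factor.  The second component of
any point of $G_{k+2}$ has norm at most $\sqrt2L\le3L-3/2$, so that point is at
distance at least $1$ from every layer.  Thus the first scaffold property holds.

It remains to find certificates.  Fix $\sigma$, $i$, and $j$.  Let $g$ be a
certificate for $\sigma$ in $A\cup G_k$, scaled to have leading coefficient $1$;
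note that $g$ does not depend on $\tau$.  Using the $j$th coordinate system, define
\[
	f(x,y_1,y_2)=g(x)+y_1^2+y_2^2+\lambda\,(y_2-2t_iy_1),
	\qquad\text{where}\qquad
	\lambda=\frac{g(b_i)+t_i^2+t_i^4}{t_i^2}>0.
\]
This function is the squared norm on $\Real^{k+2}$ plus an affine function, so it
has the required form.  We check its sign at each point of $A'\cup G_{k+2}$.
\begin{itemize}
\item
On $A\times\set{z_j}$, the function $f$ agrees with $g$.  So it vanishes on
$\sigma\times\set{z_j}$ and is positive at the other points of this set.

\item
At the point $(b_\ell,z_{j\ell})$, the value of $f$ is
\[
	g(b_\ell)+t_\ell^2+t_\ell^4+\lambda t_\ell(t_\ell-2t_i).
\]
If $\ell=i$, this is zero by the choice of $\lambda$.  If $\ell<i$, it is positive,
since $t_\ell\ge2t_i$.  If $\ell>i$, then $t_\ell\le\tau t_i$, so the value is at
least
\[
	g(b_\ell)-2\tau\lambda t_i^2\ \ge\ g(b_\ell)-2\tau\,(g(b_i)+2).
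\]
This is positive for small $\tau$, because $g(b_\ell)>0$.

\item
Any remaining point lies in another layer or in $G_{k+2}$.  Its first component $x$
belongs to $A\cup G_k$, so $g(x)\ge0$.  As $\tau\to0$, its second component tends to
a point of the closed disk other than $z_j$, so $y_2-2t_iy_1$ has a positive limit.
Hence $f$ is positive at this point for small $\tau$.
\end{itemize}
There are only finitely many conditions, so a single small value of $\tau$ satisfies
all of them.
\end{proof}

Scaffolds are highly degenerate, but a perturbation removes the degeneracy.

\begin{lemma}
\label{L:perturb}
Let $(A,\FF)$ be a scaffold in $\Real^d$, and suppose that
$A\subseteq S\subseteq A\cup G_d$ and $\abs S\ge d+1$.  Then $S$ has a perturbation
in general position, with spread at most $7\sqrt d\,L$, in which every member of
$\FF$ is a Delaunay simplex.
\end{lemma}

\begin{proof}
The spread of $S$ is at most $6\sqrt d\,L$, and it varies continuously with the
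points.  Let $f$ be a certificate for $\sigma\in\FF$.  After a small perturbation,
$f$ takes small values on $\sigma$.  Since $\sigma$ is affinely independent, these
values can be interpolated by an affine function whose coefficients tend to zero with
the perturbation.  Subtracting this function from $f$ restores the zeros, and
preserves the strict inequalities if the perturbation is small enough.
\end{proof}

One application of Lemma~\ref{L:lift} matches Theorem~\ref{Th:edges}.  The case $d=3$
of the next theorem is due to Erickson~\cite{nice}, who used a different construction.

\begin{theorem}
\label{Th:lowedges}
For any $n\ge d+1$ and $\Delta\ge14\sqrt d\,n^{1/d}$, there is a set of $n$ points in
general position in $\Real^d$, with spread at most $\Delta$, that has
$\Omega(\min\set{n^2,n\Delta^{d-2},\Delta^{2d-3}})$ Delaunay edges.
\end{theorem}

\begin{proof}
Take $L=\floor{\Delta/(7\sqrt d)}$, so that $L=\Theta(\Delta)$ and $L^d\ge n$.  Put
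\[
	N=\min\set{\floor{n/2},\ L^{d-2}},
	\qquad
	M=\min\set{\floor{n/(2N)},\ L}.
\]
Apply Lemma~\ref{L:lift} to the scaffold formed by $N$ points of $-G_{d-2}$ and their
singletons.  We obtain a scaffold in $\Real^d$ with $2MN\le n$ points, whose family
consists of $MN^2$ pairs.  Add $n-2MN$ points of $G_d$, and apply
Lemma~\ref{L:perturb}.  If $N=\floor{n/2}$, then $MN^2=\Omega(n^2)$.  Otherwise,
$N=L^{d-2}$ and $M\ge\min\set{n/(4N),L}$, so
$MN^2\ge\min\set{nL^{d-2}/4,\ L^{2d-3}}$.
\end{proof}

In particular, the bounds for $\Real^3$ and $\Real^4$ in Theorem~\ref{Th:complexity}
are tight.  In higher dimensions, we can apply the lemma repeatedly.

\begin{theorem}
\label{Th:lowall}
For any $d\ge3$ and any sufficiently large $\Delta$, there is a set of
$n=\Theta(\Delta^d)$ points in $\Real^d$, with spread at most $\Delta$, whose Delaunay
triangulation has complexity $\Omega(\Delta^{\floor{d^2/4}+1})$.
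\end{theorem}

\begin{proof}
Take $L=\floor{\Delta/(7\sqrt d)}$.  We claim that for every $k\ge1$, there is a
scaffold in $\Real^k$ with $\abs\FF=L^{\floor{k^2/4}+1}$.  For $k=1$ and $k=2$, use
$-G_k$ and its $L^k$ singletons.  To pass from $k$ to $k+2$, apply Lemma~\ref{L:lift}
with $N=L^k$ and $M=L$.  This multiplies $\abs\FF$ by $L^{k+1}$, and
$\floor{(k+2)^2/4}=\floor{k^2/4}+k+1$, which proves the claim.

Now apply Lemma~\ref{L:perturb} to the scaffold in $\Real^d$, with $S=A\cup G_d$.  This
set has at least $L^d$ points, and it has $O(L^d)$ points by packing.
\end{proof}

Since $\floor{d^2/4}+1>d$ for all $d\ge4$, the $O(\Delta^d)$ conjecture fails in each of
these dimensions.  The counterexamples are dense, and their complexity is
$\Omega(n^{d/4})$.

\section{Open Problems}

The main remaining question is the exponent of $\Delta$ in the total complexity when
$d\ge5$.  Theorems \ref{Th:complexity} and \ref{Th:lowall} place it between
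$\floor{d^2/4}+1$ and $(d-2)\ceil{d/2}+1$.  These two values agree for $d=3$ and $d=4$,
and they are always within a factor of two of each other.  For $d=5$, they are $7$ and
$10$.  We conjecture that the lower bound is correct, but we have not been able to prove
this.  Our upper bound lets each later vertex of a simplex range over $O(\Delta^{d-2})$
choices, whereas in our construction the number of choices shrinks with each vertex.  A
proof would seem to require a version of Lemma~\ref{L:mono} for hypergraphs.

Our construction uses displacements that are exponentially small in $\Delta$.  How large
can the Delaunay triangulation of a dense set be if every coordinate is specified by only
$O(\log n)$ bits?

Finally, Erickson~\cite{dense} conjectured that every triangulation of $n$ points in
$\Real^3$ with spread $\Delta$, Delaunay or not, has complexity $O(n\Delta)$.  Our proof of
Lemma~\ref{L:cross} relies on the quadratic form of the certificates, so it does not settle
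this conjecture, even for regular triangulations with arbitrary weights.

\end{document}
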